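\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VOA}{\mathbb{V}}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}

\title{Holomorphic Extensions of Symplectic Fermions\\ via Exterior Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davydov and Runkel classified the Lagrangian algebras in the symplectic fermion ribbon category $\SF(\h)$. Under two assumptions, they deduced that the even part of $r$ pairs of symplectic fermions has a holomorphic extension exactly when $8$ divides $r$, and that every such extension is the lattice vertex operator algebra of $D_r^+$ with a shifted stress tensor.

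We give a short proof of both theorems. It rests on two observations: 1)~The untwisted part of a simple commutative algebra in $\SF(\h)$ is the exterior algebra of an isotropic subspace of $\h$. 2)~Over this exterior algebra, the twisted part is either zero or a simple current of order two. The same argument lists all simple commutative algebras in $\SF(\h)$.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

Symplectic fermions go back to Kausch \cite{Kausch} and are a standard test case in logarithmic conformal field theory. The input is a complex symplectic vector space $\h$ of dimension $d=2r>0$. It determines a vertex operator super-algebra $\VOA(\h)$ of central charge $-d$, whose even part $\VOA(\h)_\ev$ is a simple $C_2$-cofinite vertex operator algebra (VOA) \cite{Abe}.

Call a VOA \emph{holomorphic} if each of its simple modules is isomorphic to the VOA itself. An \emph{extension} of $\VOA(\h)_\ev$ is a VOA together with an embedding of $\VOA(\h)_\ev$ which preserves the stress tensor. Davydov and Runkel \cite{DR} studied the following question:
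\begin{itemize}
\item[Q)] Which holomorphic VOAs extend $\VOA(\h)_\ev$, and in how many ways?
\end{itemize}

Their answer passes through the ribbon category $\SF(\h)=\SF_0\oplus\SF_1$ of \cite{DR12,Runkel}. This category depends on a number $\beta$ with $\beta^4=(-1)^r$, and each $g\in Sp(\h)$ acts on it by a ribbon auto-equivalence $G_g$ (Section~\ref{sec:cat}). A non-zero commutative algebra $A$ with trivial twist is called \emph{Lagrangian} if every local $A$-module is a direct sum of copies of $A$. Most of the work in \cite{DR} goes into the following result \cite[Thms.\,1.2\,\&\,6.11]{DR}, which we prove in Sections~\ref{sec:alg} and~\ref{sec:loc}.

\begin{theorem}\label{thm:lag}
\begin{enumerate}
\item A Lagrangian algebra exists in $\SF(\h)$ if and only if $\beta=1$.
\item For $\beta=1$ there is a bijection $\f\mapsto H(\f)$ from Lagrangian subspaces of $\h$ to isomorphism classes of Lagrangian algebras. One recovers $\f$ as the annihilator in $\h$ of the $\SF_0$-component of $H(\f)$.
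\item $G_g(H(\f))\cong H(g\f)$ as algebras. In particular, any two Lagrangian algebras are related by a $\Cb$-linear ribbon auto-equivalence.
\end{enumerate}
\end{theorem}

To pass to VOAs, two assumptions are made in \cite{DR}. Assumption (C) identifies $\SF(\h)$, for $\beta=e^{-\pi i d/8}$, with the category of $\VOA(\h)_\ev$-modules. Assumption (A) identifies the modules of an extension with local modules. Both are stated in Section~\ref{sec:assumptions}, and we keep them as hypotheses. The answer to Q is then as follows \cite[Thms.\,1.4\,\&\,7.8]{DR}; we prove it in Section~\ref{sec:class}.

\begin{theorem}\label{thm:hol}
Assume {\rm(C)} and {\rm(A)}. A holomorphic extension of $\VOA(\h)_\ev$ exists if and only if $d\in16\Zb$. For such $d$:
\begin{enumerate}
\item Sending $\f$ to the extension defined by $H(\f)$ is a bijection from Lagrangian subspaces of $\h$ to holomorphic extensions, taken up to isomorphisms compatible with the embedding of $\VOA(\h)_\ev$.
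\item As a VOA, each holomorphic extension is isomorphic to the lattice VOA $\VOA_{D_r^+}$ with the shifted stress tensor \eqref{eq:TFF}.
\end{enumerate}
\end{theorem}

Let us describe the method. Write a simple commutative algebra as $A=L\oplus E$ with $L\in\SF_0$ and $E\in\SF_1$. In \cite{DR} one starts from $E$ and reconstructs $L$ from the product of $E$ with itself. We determine $L$ first. The odd elements of $L$ which $\h$ maps to scalars are labelled by a subspace $\f\subset\h$, and for them commutativity reads
\[
 \xi_u\xi_w+\xi_w\xi_u=-\langle u,w\rangle\,1 \qquad (u,w\in\f)\ .
\]
One side is symmetric and the other antisymmetric, so both vanish. This leads to $L=\Lambda(\f)$ with $\f$ isotropic. From then on we work over $L$. If $E\neq0$, the product $E*_LE\to L$ is an isomorphism, and comparing dimensions shows that $\f$ is Lagrangian and $\dim E=1$. The self-braiding of $E$ over $L$ is the scalar $\beta$. Thus commutativity means $\beta=1$, and associativity then follows from the hexagon axiom.

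Several parts of the original proof are no longer needed. These are the eight associativity equations, the Frobenius form and the degree estimates of \cite[Sect.\,5]{DR}; the projective covers and the appeal to \cite{EO} in \cite[Sect.\,6]{DR}; and the extension of vertex operators to descendants in \cite[Sect.\,7.1\,\&\,App.\,A]{DR}. Only one of the five non-trivial components of the associator enters a computation, and duals are not used. As in \cite{DR}, we take from \cite{DR12,Runkel} that $\SF(\h)$ is a ribbon category. No result of \cite{DR} is assumed.

\medskip

The two theorems and the algebras $H(\f)$ are due to Davydov and Runkel. So is the lattice realisation, which builds on \cite{Kausch} and which we reprove in Section~\ref{sec:voa} for completeness. The individual tools used below are classical. Extending in two steps through local modules is familiar from \cite{Pareigis,FFRS,DMNO}. Lemma~\ref{lem:split} is the uniqueness of the fermionic Fock representation, Lemma~\ref{lem:morita} is the usual argument for Morita contexts \cite{Bass}, and the use of the hexagon is standard for simple current extensions (cf.\ \cite{CKL}).

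The closest precedent for our treatment of $L$ is \cite{DF}, where commutative algebras and their local modules are studied for purely even $\h$. The Lagrangian Grassmannian also appears in \cite{BN}, in connection with Lagrangian \emph{subcategories}. Non-degenerate braided categories containing such a subcategory are classified in \cite{GS}, and they include $\SF(\h)$. For the general theory of non-semisimple Lagrangian algebras see \cite{SY}. We do not use these results.

\section{Symplectic fermions and the lattice $D_r^+$}\label{sec:voa}

Regard $\h$ as a purely odd super-vector space, with symplectic form $(-,-)$. The super-algebra $\VOA(\h)$ is the vacuum module for odd modes $a_m$ ($a\in\h$, $m\in\Zb$) subject to
\begin{equation}\label{eq:modes}
 a_mb_n+b_na_m=m\,(a,b)\,\delta_{m+n,0}\ .
\end{equation}
This module is simple. In a symplectic basis $p^1,\dots,p^r,q^1,\dots,q^r$ with $(p^i,q^j)=\delta_{ij}$, the stress tensor is $T^{\mathrm{SF}}=-\sum_i p^i_{-1}q^i_{-1}\one$. The group $Sp(\h)$ acts on $\VOA(\h)$ by automorphisms which fix $T^{\mathrm{SF}}$. See \cite{Abe} for these facts.

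Let $D_r=\{\lambda\in\Zb^r\mid\sum_i\lambda_i\in2\Zb\}$. For $r\in8\Zb$, the lattice $D_r^+=D_r\cup\big(D_r+(\tfrac12,\dots,\tfrac12)\big)$ is even and self-dual. Write $H^i_m$ for the Heisenberg modes of the associated lattice vertex algebras, and set
\begin{equation}\label{eq:TFF}
 T^{\mathrm{FF}}=\tfrac12\sum_{i=1}^r\big(H^i_{-1}H^i_{-1}-H^i_{-2}\big)\one\ .
\end{equation}

\begin{proposition}\label{prop:lattice}
For $d\in16\Zb$ there is an embedding $\iota:\VOA(\h)_\ev\to\VOA_{D_r^+}$ which makes $\VOA_{D_r^+}$, with stress tensor $T^{\mathrm{FF}}$, a holomorphic extension.
\end{proposition}

\begin{proof}
In the lattice super-algebra $\VOA_{\Zb^r}$, let $\psi^i_\pm$ be the odd states attached to the vectors $\pm e_i$. Their operator products are regular, except for those of $\psi^i_+$ with $\psi^i_-$, where \cite[Ch.\,5]{Kac}
\[
 Y(\psi^i_+,x)\psi^i_-=x^{-1}\one+H^i_{-1}\one+\tfrac x2\big(H^i_{-1}H^i_{-1}+H^i_{-2}\big)\one+O(x^2)\ .
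\]
Let $\partial$ be the translation operator. Applying $\partial-\frac{d}{dx}$ gives
\[
 Y(\psi^i_+,x)\,\partial\psi^i_-=x^{-2}\one-\tfrac12\big(H^i_{-1}H^i_{-1}-H^i_{-2}\big)\one+O(x)\ .
\]
Hence $p^i\mapsto\psi^i_+$, $q^i\mapsto\partial\psi^i_-$ respects \eqref{eq:modes}. It defines an embedding $\VOA(\h)\to\VOA_{\Zb^r}$ which sends $T^{\mathrm{SF}}$ to $T^{\mathrm{FF}}$. On even parts we obtain $\iota:\VOA(\h)_\ev\to\VOA_{D_r}\subset\VOA_{D_r^+}$.

The vector $T^{\mathrm{FF}}$ differs from the standard stress tensor by a derivative, so it has the same $L_{-1}$. It gives the state attached to $\lambda$ the weight $\frac12\sum_i(\lambda_i^2+\lambda_i)$. On $D_r^+$ this is an integer, and it lies below a given bound for only finitely many $\lambda$. So we have a VOA. Since $D_r^+$ is self-dual, $\VOA_{D_r^+}$ is its own only simple weak module \cite{Dong,DLM}. This property does not depend on the stress tensor.
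\end{proof}

\section{The ribbon category $\SF(\h)$}\label{sec:cat}

We list the part of the structure from \cite{DR12,Runkel} that will be used. The formulas below can also be found in \cite[Sect.\,2]{FGR}.

\subsection{Tensor product, braiding and twist}

Let $\SF_1$ be the category of finite-dimensional super-vector spaces and even maps. Let $S$ be the exterior algebra of $\h$, and let $\SF_0$ be the category of $S$-modules in finite-dimensional super-vector spaces. We write $a.v$ for the action of $a\in\h$, and call $v$ \emph{invariant} if $\h.v=0$. Since $\h$ acts nilpotently, every non-zero object of $\SF_0$ contains a non-zero homogeneous invariant. The simple objects $\Cb^{1|0}$ and $\Cb^{0|1}$ of $\SF_1$ are denoted by $T$ and $\Pi T$.

The tensor product $*$ of $\SF(\h)=\SF_0\oplus\SF_1$ is exact and $\Zb_2$-graded. For $X,Y\in\SF_1$ it is the free module $X*Y=S\ot X\ot Y$. In the other three sectors $X*Y=X\ot Y$. In sector $00$, an element $a\in\h$ acts as $a\ot1+1\ot a$. The Koszul sign rule applies throughout.

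Rescale the symplectic form to $\langle-,-\rangle=(\pi i)^{-1}(-,-)$. For bases $\{a_i\}$ and $\{b_i\}$ of $\h$ with $\langle a_i,b_j\rangle=\delta_{ij}$, put
\[
 C=\sum_{i=1}^d b_i\ot a_i=-\sum_{i=1}^d a_i\ot b_i\ ,\qquad \hat C=\sum_{i=1}^d b_ia_i\in S\ .
\]
These elements do not depend on the bases. The associator $\alpha_{X,Y,Z}:X*(Y*Z)\to(X*Y)*Z$ is trivial in sectors $000$ and $001$. In sector $101$ it is
\begin{equation}\label{eq:101}
 \alpha_{X,Y,Z}=\exp\Big(\sum_i b_i\ot1\ot a_i\ot1\Big)\quad\text{acting on}\quad S\ot X\ot Y\ot Z\ .
\end{equation}
Write $\tau$ for the flip of super-vector spaces and $\omega$ for the parity involution. The braiding is
\begin{equation}\label{eq:braid}
\begin{array}{c|l}
 \text{sector}&\quad c_{X,Y}\\ \hline
 00&\quad\tau\circ e^{-C}\rule{0pt}{1.2em}\\
 01&\quad\tau\circ(e^{\hat C/2}\ot\id)\\
 10&\quad\tau\circ(\id\ot e^{\hat C/2}\omega_Y)\\
 11&\quad\beta\,e^{-\hat C/2}\ot\big(\tau\circ(\id\ot\omega_Y)\big)
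\end{array}
\end{equation}
The twist is $e^{-\hat C}$ on $\SF_0$ and $\beta^{-1}\omega$ on $\SF_1$.

For $g\in Sp(\h)$, the $\Cb$-linear ribbon auto-equivalence $G_g$ of \cite[Rem.\,5.4]{DR12} is the identity on $\SF_1$. On $\SF_0$ it replaces the action of $a$ by that of $g^{-1}a$.

\subsection{Working over a commutative algebra}\label{sec:over}

All algebras are non-zero, associative and unital. An algebra $L$ with product $\mu$ is \emph{commutative} if $\mu\circ c_{L,L}=\mu$. We call it \emph{simple} if it is simple as a left module over itself. A module $(M,\rho_M)$ over a commutative algebra $L$ is \emph{local} if $\rho_M\circ c_{M,L}\circ c_{L,M}=\rho_M$. Submodules and quotients of local modules are local.

By \cite{Pareigis}, local $L$-modules form a braided monoidal category with unit $L$. The product $M*_LN$ is the cokernel of
\begin{equation}\label{eq:coker}
 \big((\rho_M\circ c_{M,L})*\id_N\big)\circ\alpha_{M,L,N}-\id_M*\rho_N\ :\ M*(L*N)\longrightarrow M*N\ .
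\end{equation}
It is right exact in each argument. Its associator and braiding are induced by those of $*$, and its unit constraints by the action of $L$.

A commutative algebra in local $L$-modules is the same as a commutative algebra $A$ in $\SF(\h)$ with an algebra map $L\to A$. Indeed, the product of such an $A$ is $L$-linear and factors through $A*_LA$, and the algebra axioms can be tested after composing with the epimorphisms from $*$-products to $*_L$-products.

\section{Commutative algebras and isotropic subspaces}\label{sec:alg}

An algebra in $\SF_0$ is a super-algebra on which $\h$ acts by anticommuting odd derivations. For an isotropic subspace $\f\subset\h$, let $L(\f)$ be the exterior algebra of $\f$. We write $\xi_u$ for the odd generator given by $u\in\f$, and let $\h$ act by the derivations
\begin{equation}\label{eq:xi}
 a.\xi_u=\langle a,u\rangle\,1\qquad(a\in\h)\ .
\end{equation}
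The annihilator of $L(\f)$ in $\h$ is $\f^\perp$.

Whenever $\f$ is given, we set $k=\dim\f\le r$ and choose the dual bases so that $b_1,\dots,b_k$ span $\f$. Then $a_{k+1},\dots,a_d$ span $\f^\perp$. For $i\le k$ write $\xi_i=\xi_{b_i}$, so that $a_i$ acts as $\partial/\partial\xi_i$. In particular, the invariants of $L(\f)$ are the scalars.

Since $\f\subset\f^\perp$, for each $i$ one of $b_i$, $a_i$ acts as zero on $L(\f)$. So $C$ vanishes on $L(\f)\ot L(\f)$ and $\hat C$ vanishes on $L(\f)$. Thus $L(\f)$ is commutative with trivial twist. It is simple, because a non-zero submodule contains a non-zero invariant and hence contains $1$.

\begin{theorem}\label{thm:simple}
Up to isomorphism, the simple commutative algebras in $\SF(\h)$ are
\begin{enumerate}
\item[(a)] the algebras $L(\f)$, for $\f\subset\h$ isotropic;
\item[(b)] in the case $\beta=1$ only: exactly one algebra $L(\f)\oplus E$ extending $L(\f)$, for each Lagrangian subspace $\f\subset\h$ and each $E\in\{T,\Pi T\}$.
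\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{The untwisted part}

\begin{lemma}\label{lem:split}
Let $M\in\SF_0$ be an $L(\f)$-module, and let $M^\circ$ be the joint kernel of $a_1,\dots,a_k$. Then $M^\circ$ is an $S$-submodule, and the action $L(\f)*M^\circ\to M$ is an isomorphism of $L(\f)$-modules.
\end{lemma}

\begin{proof}
The first claim holds because the elements of $\h$ anticommute. It remains to show bijectivity. As operators on $M$ we have $a_i\xi_j+\xi_ja_i=\delta_{ij}$ for $i,j\le k$. The identity $v=a_1\xi_1v+\xi_1a_1v$ writes any $v\in M$ as $v'+\xi_1v''$ with $v',v''\in\ker a_1$. This decomposition is unique, since necessarily $v''=a_1v$. The operators $a_i$ and $\xi_i$ with $1<i\le k$ preserve $\ker a_1$, so we can repeat the argument there.
\end{proof}

We will need one formula for $C$. Let $\xi_u$ be an odd element satisfying \eqref{eq:xi} in any algebra in $\SF_0$, and let $v$ be a vector in any object of $\SF_0$. Then $C(\xi_u\ot v)=\sum_i\langle a_i,u\rangle\,1\ot b_i.v=1\ot u.v$. Since $1$ is invariant, a second application of $C$ gives zero. Hence, for $t\in\Cb$,
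\begin{equation}\label{eq:key}
 e^{tC}(\xi_u\ot v)=\xi_u\ot v+t\,(1\ot u.v)\ .
\end{equation}

\begin{proposition}\label{prop:L}
Let $A=L\oplus E$, with $L\in\SF_0$ and $E\in\SF_1$, be a simple commutative algebra. Then $L\cong L(\f)$ as algebras for some isotropic $\f\subset\h$.
\end{proposition}

\begin{proof}
\emph{Step 1: The invariants of $L$ are the scalars.} Let $x\neq0$ be a homogeneous invariant. The image of the product $A*\Cb x\to A$ is a non-zero submodule, so it equals $A$. In sector $0$ this says $Lx=L$. If $x$ were odd, commutativity would give $x^2=-x^2$, and so $L=Lx^2=0$. Thus $x$ is even. Let $z$ be an eigenvalue of right multiplication by $x$. Then $x-z1$ is an even invariant with $L(x-z1)\neq L$, and therefore $x=z1$.

\smallskip\noindent
\emph{Step 2: The generators.} Let $\f$ be the space of all $u\in\h$ for which $L$ contains an odd element $\xi_u$ satisfying \eqref{eq:xi}. By Step 1, $\xi_u$ is unique, so it depends linearly on $u$. By \eqref{eq:braid} and \eqref{eq:key}, commutativity applied to $\xi_u\ot\xi_w$ gives
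\[
 \xi_u\xi_w+\xi_w\xi_u=-\langle u,w\rangle\,1\ .
\]
Exchanging $u$ and $w$ shows that both sides are zero. Hence $\f$ is isotropic, and we obtain an algebra map $L(\f)\to L$. It commutes with $\h$ because it does so on generators.

\smallskip\noindent
\emph{Step 3: This map is an isomorphism.} By Lemma~\ref{lem:split} it suffices to show $L^\circ=\Cb1$. Otherwise $L^\circ/\Cb1$ has a non-zero homogeneous invariant, which lifts to a homogeneous $x\in L^\circ\setminus\Cb1$ with $\h.x\subset\Cb1$. If $x$ is even, then $\h.x=0$ by parity, contrary to Step 1. If $x$ is odd, then $x=\xi_u$ for some $u\in\f$, since the form is non-degenerate. But $x\in L^\circ$ gives $u=\sum_{i\le k}\langle a_i,u\rangle b_i=0$. So $x=0$, again a contradiction.
\end{proof}

\subsection{The twisted part}

Fix an isotropic subspace $\f$ and write $L=L(\f)$. Let $\eps:L\to\Cb$ be the map of super-algebras which kills all $\xi_u$.

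\begin{lemma}\label{lem:twisted}
\begin{enumerate}
\item Each $X\in\SF_1$ has exactly one structure of a local $L$-module, namely $\rho_X=\eps\ot\id$.
\item For $X,Y\in\SF_1$, the quotient $X*_LY$ of $X*Y$ is $(S/\f S)\ot X\ot Y$.
\item Let $\f$ be Lagrangian and $E\in\{T,\Pi T\}$. The braiding on $E*_LE$ is $\beta\cdot\id$. If $r$ is even, then $E*_LE\cong L$ as $L$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
1.\ The associator is trivial in sector $001$, so an $L$-module in $\SF_1$ is an ordinary super-module. The double braiding on $L*X$ is $e^{\hat C}\omega_L\ot\id=\omega_L\ot\id$. Thus $X$ is local if and only if the odd elements of $L$ act as zero.

\smallskip\noindent
2.\ We have $\rho_X\circ c_{X,L}=\id\ot\eps$, and $a_i$ kills $L$ for $i>k$. By \eqref{eq:101}, the map \eqref{eq:coker} is therefore
\[
 (\id\ot\id\ot\eps\ot\id)\circ\Big(\exp\Big(\sum_{i\le k}b_i\ot1\ot a_i\ot1\Big)-\id\Big)
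 \quad\text{on}\quad S\ot X\ot L\ot Y\ .
\]
Its image is contained in $\f S\ot X\ot Y$. The two are equal, since $s\ot x\ot\xi_i\ot y$ is sent to $\pm b_is\ot x\ot y$.

\smallskip\noindent
3.\ Now $\f^\perp=\f$, so for each $i$ one of $b_i$, $a_i$ lies in $\f$. Hence $\hat C\in\f S$. Moreover, $\tau\circ(\id\ot\omega_E)$ is the identity on the even line $E\ot E$. By \eqref{eq:braid} and part 2, the braiding on $E*_LE$ is $\beta\cdot\id$.

The $L$-module $M=E*_LE\cong\Lambda(\h/\f)$ has dimension $2^r=\dim L$. By Lemma~\ref{lem:split}, $M\cong L*M^\circ$ with $\dim M^\circ=1$. The line $\Lambda^r(\h/\f)$ consists of invariants, so it equals $M^\circ$. For even $r$ this line is even, and $M\cong L$.
\end{proof}

For the rest of this section we compute in the braided category of local $L$-modules and suppress its associators and unit constraints. An algebra structure on $L\oplus E$ extending that of $L$ is then the same as a morphism $\nu:E*_LE\to L$ satisfying
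\begin{equation}\label{eq:assoc}
 \nu*_L\id_E=\id_E*_L\nu\ .
\end{equation}
The algebra is commutative if and only if $\nu\circ c_{E,E}=\nu$.

\begin{lemma}\label{lem:morita}
If $L\oplus E$ is a simple commutative algebra with $0\neq E\in\SF_1$, then $\nu$ is an isomorphism.
\end{lemma}

\begin{proof}
The subobject $\im(\nu)\oplus E$ is a non-zero submodule of $L\oplus E$, so $\nu$ is surjective. Put $P=E*_LE$. Using \eqref{eq:assoc} twice gives $\nu*_L\id_P=\id_P*_L\nu$. If $j:K\to P$ is the kernel of $\nu$, it follows that
\[
 j\circ(\id_K*_L\nu)=(\id_P*_L\nu)\circ(j*_L\id_P)=(\nu\circ j)*_L\id_P=0\ .
\]
By right exactness $\id_K*_L\nu$ is surjective. Hence $j=0$.
\end{proof}

\subsection{Uniqueness and existence}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
\emph{Uniqueness.} Let $A=L\oplus E$ be a simple commutative algebra. By Proposition~\ref{prop:L} we may take $L=L(\f)$. If $E=0$, we are in case (a). Otherwise, Lemmas~\ref{lem:twisted} and~\ref{lem:morita} give
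\[
 2^{2r-k}(\dim E)^2=\dim(E*_LE)=\dim L=2^k\ .
\]
Since $k\le r$, this forces $k=r$ and $\dim E=1$. By part 3 of Lemma~\ref{lem:twisted}, commutativity now reads $\beta\nu=\nu$, so $\beta=1$.

An automorphism of the $L$-module $L$ sends $1$ to an invariant, so it is a scalar. Hence two isomorphisms $\nu:E*_LE\to L$ differ by some $z\in\Cb^\times$. Rescaling $E$ by a square root of $z$ identifies the two algebras.

\smallskip\noindent
\emph{Existence.} Let $\beta=1$, let $\f$ be Lagrangian, and let $E\in\{T,\Pi T\}$. Since $\beta^4=(-1)^r$, the number $r$ is even. Lemma~\ref{lem:twisted} provides an isomorphism $\nu:E*_LE\to L$ and shows that $c_{E,E}=\id$ on $E*_LE$. By the hexagon axiom,
\[
 c_{E*_LE,E}=(c_{E,E}*_L\id_E)\circ(\id_E*_Lc_{E,E})=\id\ .
\]
The braiding $c_{L,E}$ with the unit object is also the identity. Naturality of the braiding therefore gives
\[
 \nu*_L\id_E=c_{L,E}\circ(\nu*_L\id_E)=(\id_E*_L\nu)\circ c_{E*_LE,E}=\id_E*_L\nu\ .
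\]
This is \eqref{eq:assoc}, so $L\oplus E$ is a commutative algebra.

A non-zero submodule either meets $L$ non-trivially, or contains $E$ and hence $\im(\nu)=L$. In both cases it contains $1$. So the algebra is simple.
\end{proof}

\section{Local modules and Lagrangian algebras}\label{sec:loc}

For $\beta=1$ and a Lagrangian subspace $\f$, denote by $H(\f)$ the algebra $L(\f)\oplus T$ of Theorem~\ref{thm:simple}. Since $\theta_T=\id$ and $\theta_{\Pi T}=-\id$, these are exactly the algebras of type (b) with trivial twist.

\begin{proposition}\label{prop:equiv}
For a commutative algebra $A\in\SF(\h)$ with trivial twist, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is Lagrangian.
\item[(ii)] Every simple local $A$-module is isomorphic to $A$.
\item[(iii)] $\beta=1$ and $A\cong H(\f)$ for a Lagrangian subspace $\f\subset\h$.
\end{enumerate}
\end{proposition}

\begin{proof}
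(i)$\Rightarrow$(ii) is immediate from the definition.

\smallskip\noindent
(ii)$\Rightarrow$(iii). The local module $A$ has a simple quotient, so by (ii) $A$ is simple. It cannot be of type (a) in Theorem~\ref{thm:simple}, for then Lemma~\ref{lem:twisted} would make $T$ a simple local module not isomorphic to $A$. So it is of type (b), with trivial twist.

\smallskip\noindent
(iii)$\Rightarrow$(i). Write $H=H(\f)=L\oplus T$, and let $M=M_0\oplus M_1$, with $M_i\in\SF_i$, be a local $H$-module. The double braiding on $L*M_0$ is $e^{-2C}$. By \eqref{eq:key}, locality gives $\xi_uv-2\,u.v=\xi_uv$ for $u\in\f$ and $v\in M_0$. So $\f$ kills $M_0$. As $\h$ is spanned by $a_1,\dots,a_r$ and $\f^\perp=\f$, the space $X=M_0^\circ$ consists of invariants.

Consider the $H$-module map $H*X\to M$ given by the action. By Lemma~\ref{lem:split} it is an isomorphism in sector $0$. Its kernel and cokernel are thus $H$-modules lying in $\SF_1$. Any such module $N$ is zero: $T$ acts as zero because $T*N\in\SF_0$, hence $L=\mu(T*T)$ acts as zero by associativity, and $L$ contains the unit. Therefore $M\cong H*X$.

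In particular, the action $T*X\to M_1$ is injective. By \eqref{eq:braid}, the double braiding on $T*X$ is $\id\ot\omega_X$. Locality now forces $\omega_X=\id$. So $X$ is a direct sum of copies of the tensor unit, and $M$ is a direct sum of copies of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
The annihilator of $L(\f)$ in $\h$ is $\f^\perp=\f$. Hence $\f$ is determined by the object underlying $H(\f)$. Together with Proposition~\ref{prop:equiv}, this gives parts 1 and 2.

Since $G_g$ is a ribbon equivalence, $G_g(H(\f))$ is a Lagrangian algebra. Its $\SF_0$-component has annihilator $g\f$, so it is isomorphic to $H(g\f)$. Finally, $Sp(\h)$ acts transitively on Lagrangian subspaces. This proves part 3.
\end{proof}

\section{Holomorphic extensions}

Write $\VOA=\VOA(\h)_\ev$ and fix $\beta=e^{-\pi id/8}$.

\subsection{The assumptions}\label{sec:assumptions}

Let $\Rep\VOA$ be the braided category of logarithmic $\VOA$-modules \cite{HLZ}, with twist $e^{-2\pi iL_0}$. By \cite[Thm.\,3.2\,\&\,Rem.\,3.3]{HKL}, extensions of $\VOA$ correspond to commutative algebras $A\in\Rep\VOA$ with trivial twist. The extension $\VOA_A$ has $A$ as its underlying $\VOA$-module, and isomorphisms of extensions correspond to isomorphisms of algebras.

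For $X\in\SF_0$, let $\widehat X$ be the module over the modes \eqref{eq:modes} induced from $X$. Here positive modes act on $X$ as zero, and the zero mode of $a\in\h$ acts as $a$. For $X\in\SF_1$, define $\widehat X$ in the same way with modes indexed by $\Zb+\frac12$. These are untwisted and twisted $\VOA(\h)$-modules, respectively, so $F(X)=(\widehat X)_\ev$ is a $\VOA$-module. The two assumptions of \cite{DR} are:
\begin{itemize}
\item[\bf(C)] The functor $F:\SF(\h)\to\Rep\VOA$ is a $\Cb$-linear braided monoidal equivalence.
\item[\bf(A)] For each extension $\VOA_A$, reading the action of $A$ as a vertex operator is an equivalence from local $A$-modules to logarithmic $\VOA_A$-modules.
\end{itemize}
The detailed form of (C) in \cite[Conj.\,7.4]{DR} also prescribes the monoidal structure of $F$; we will not need this. For later work on (A) see \cite{CKL,CKM}, and for progress towards (C) see \cite{McRae}.

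The functor $F$ preserves twists. Indeed, by the usual formula for $L_0$ \cite[Sect.\,2]{Runkel}, it acts on $\widehat X$ as the total mode number plus $\hat C/(2\pi i)$ in sector $0$, and as the total mode number minus $d/16$ in sector $1$. On $(\widehat X)_\ev$ the operator $e^{-2\pi iL_0}$ is thus induced by $e^{-\hat C}$ and by $\beta^{-1}\omega_X$, respectively.

\subsection{Proof of the classification}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
By \cite{HKL}, (C) and (A), holomorphic extensions of $\VOA$ correspond to commutative algebras in $\SF(\h)$ with trivial twist which satisfy condition (ii) of Proposition~\ref{prop:equiv}. These are the Lagrangian algebras. Since $\beta=1$ if and only if $d\in16\Zb$, the existence criterion and part 1 follow from Theorem~\ref{thm:lag}.

For part 2 we keep the lattice VOA fixed and vary the embedding. Let $\iota$ be as in Proposition~\ref{prop:lattice}. For each $g\in Sp(\h)$, the pair $(\VOA_{D_r^+},\,\iota\circ g^{-1})$ is a holomorphic extension. By part 1 it corresponds to a Lagrangian subspace $\f_g$. Its underlying $\VOA$-module $F(H(\f_g))$ is the pullback of $F(H(\f_{\id}))$ along $g^{-1}$.

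On the pullback of $\widehat X$ along $g^{-1}$, the mode $a_m$ acts as $(g^{-1}a)_m$. This pullback is therefore the module induced from $G_g(X)$. As the modes determine the action of $\VOA$, we obtain
\[
 F(H(\f_g))\cong F\big(G_g(H(\f_{\id}))\big)\cong F(H(g\f_{\id}))\ .
\]
Since $F$ is an equivalence, $H(\f_g)\cong H(g\f_{\id})$ as objects, and comparing annihilators gives $\f_g=g\f_{\id}$. Every Lagrangian subspace is of this form. Hence every holomorphic extension is isomorphic to $(\VOA_{D_r^+},\,\iota\circ g^{-1})$ for some $g\in Sp(\h)$.
\end{proof}

\begin{thebibliography}{DMNO}\small

\bibitem[Ab]{Abe} T.~Abe, \emph{A $\Zb_2$-orbifold model of the symplectic fermionic vertex operator superalgebra}, Math.\ Z.\ {\bf255} (2007) 755--792, arXiv:math/0503472.

\bibitem[Ba]{Bass} H.~Bass, \emph{Algebraic K-theory}, Benjamin, 1968, Chapter II.

\bibitem[BN]{BN} C.-G.~Bontea, D.~Nikshych, \emph{On the Brauer-Picard group of a finite symmetric tensor category}, arXiv:1408.6445.

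\bibitem[CKL]{CKL} T.~Creutzig, S.~Kanade, A.R.~Linshaw, \emph{Simple current extensions beyond semi-simplicity}, arXiv:1511.08754.

\bibitem[CKM]{CKM} T.~Creutzig, S.~Kanade, R.~McRae, \emph{Tensor categories for vertex operator superalgebra extensions}, arXiv:1705.05017.

\bibitem[DF]{DF} A.~Davydov, V.~Futorny, \emph{Commutative algebras in Drinfeld categories of abelian Lie algebras}, arXiv:1005.4512.

\bibitem[DLM]{DLM} C.~Dong, H.~Li, G.~Mason, \emph{Regularity of rational vertex operator algebras}, Adv.\ Math.\ {\bf132} (1997) 148--166.

\bibitem[DMNO]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych, V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J.\ reine angew.\ Math.\ {\bf677} (2013) 135--177.

\bibitem[Do]{Dong} C.~Dong, \emph{Vertex algebras associated with even lattices}, J.\ Algebra {\bf161} (1993) 245--265.

\bibitem[DR1]{DR12} A.~Davydov, I.~Runkel, \emph{$\Zb/2\Zb$-extensions of Hopf algebra module categories by their base categories}, Adv.\ Math.\ {\bf247} (2013) 192--265.

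\bibitem[DR2]{DR} A.~Davydov, I.~Runkel, \emph{Holomorphic symplectic fermions}, arXiv:1601.06451.

\bibitem[EO]{EO} P.~Etingof, V.~Ostrik, \emph{Finite tensor categories}, Mosc.\ Math.\ J.\ {\bf4} (2004) 627--654.

\bibitem[FFRS]{FFRS} J.~Fr\"ohlich, J.~Fuchs, I.~Runkel, C.~Schweigert, \emph{Correspondences of ribbon categories}, Adv.\ Math.\ {\bf199} (2006) 192--329.

\bibitem[FGR]{FGR} V.~Farsad, A.M.~Gainutdinov, I.~Runkel, \emph{The symplectic fermion ribbon quasi-Hopf algebra and the $SL(2,\Zb)$-action on its centre}, arXiv:1706.08164.

\bibitem[GS]{GS} S.~Gelaki, D.~Sebbag, \emph{On finite non-degenerate braided tensor categories with a Lagrangian subcategory}, arXiv:1703.05787.

\bibitem[HKL]{HKL} Y.-Z.~Huang, A.~Kirillov Jr., J.~Lepowsky, \emph{Braided tensor categories and extensions of vertex operator algebras}, Commun.\ Math.\ Phys.\ {\bf337} (2015) 1143--1159.

\bibitem[HLZ]{HLZ} Y.-Z.~Huang, J.~Lepowsky, L.~Zhang, \emph{Logarithmic tensor category theory for generalized modules for a conformal vertex algebra}, Parts I--VIII; Part I is arXiv:1012.4193.

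\bibitem[Kac]{Kac} V.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., American Mathematical Society, 1998.

\bibitem[Kau]{Kausch} H.G.~Kausch, \emph{Curiosities at $c=-2$}, arXiv:hep-th/9510149.

\bibitem[McR]{McRae} R.~McRae, \emph{Deligne tensor products of categories of modules for vertex operator algebras}, arXiv:2304.14023.

\bibitem[Pa]{Pareigis} B.~Pareigis, \emph{On braiding and dyslexia}, J.\ Algebra {\bf171} (1995) 413--425.

\bibitem[Ru]{Runkel} I.~Runkel, \emph{A braided monoidal category for free super-bosons}, J.\ Math.\ Phys.\ {\bf55} (2014) 041702, arXiv:1209.5554.

\bibitem[SY]{SY} K.~Shimizu, H.~Yadav, \emph{Lagrangian algebras and Brauer-Picard groupoids of finite tensor categories}, arXiv:2611.40776.

\end{thebibliography}

\end{document}
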